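\documentclass[12pt,twoside]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\db}{\rule[.05in]{.09in}{.10in}}

\begin{document}

\title{Non-invariance of Smirnov domains under linear mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the old problem of describing Smirnov domains
geometrically, and show that no description can be invariant under
bi-Lipschitz, or even linear, changes of variable. In fact, if a
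quasidisk has a Riemann map with derivative in $H^p$ for some $p>1$,
then each of its images under a linear map other than a similarity is
a Smirnov domain. This applies to the non-Smirnov domains of Duren,
Shapiro and Shields. It follows that the only diffeomorphisms
preserving the class of Smirnov domains are the conformal and
anticonformal ones. We also characterize Smirnov domains by the
harmonic measure of the sets where the boundary winds or accumulates
length. This gives two sufficient conditions free of harmonic measure,
which extend the known conditions of bounded argument and of Ahlfors
regularity. Both are shown to be best possible.
\\
\\
{\bf Keywords.} Smirnov domain, conformal mapping, harmonic measure,
quasicircle, Zygmund measure.
\\
\\
{\bf 2020 MSC.} Primary 30C35, 30H10; Secondary 30C62, 30C85, 30E10.
\end{abstract}

\section{Smirnov domains and non-conformal changes of variable}

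Let $G$ be a bounded Jordan domain with rectifiable boundary $\Gamma$,
and let $\psi$ map the unit disk $\D$ conformally onto $G$, with
$\psi(0)=z_0$. We write $m$ for the normalized Lebesgue measure on
$\T=\partial\D$, and $\Poi$ for the Poisson integral. Since $\psi'$ is
a zero-free function of the Hardy class $H^1$, we have
\begin{equation} \label{1.1}
\log|\psi'|=\Poi\big[\log|\psi'|\,dm\big]-\Poi[\mu] \quad\mbox{in } \D,
\end{equation}
where $\mu\ge0$ is a singular measure on $\T$. One calls $G$ a
\emph{Smirnov domain} if $\mu=0$. This class goes back to Smirnov
\cite{Sm}. It consists exactly of the domains for which polynomials are
dense in the space $E^2(G)$, and so it is the natural setting for
expansions in contour orthogonal polynomials (see Duren
\cite[Chap. 10]{Du1}).

The first non-Smirnov domain was constructed by Keldysh and Lavrentiev
\cite{KL}. Duren, Shapiro and Shields \cite{DSS} obtained examples from
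singular Zygmund measures, and Kahane \cite{Ka} gave a simple
construction of such measures. In these examples $\psi'$ is a singular
inner function and $\Gamma$ is a quasicircle. \O yma \cite{Oy} showed
that non-Smirnov domains can be found near any Jordan domain. In the
other direction, $G$ is a Smirnov domain if $\arg\psi'$ is bounded on
one side \cite[Sect. 10.3]{Du1}, or if $\Gamma$ is Ahlfors regular
(Zinsmeister \cite{Zi}; see also Pommerenke \cite[Chap. 7]{Po}).
Tumarkin \cite{Tu}, Shapiro \cite{Sh} and Makarov \cite{Ma1} gave
further sufficient conditions, concerned with the set of singular
boundary points. The problem of finding a geometric condition that is
both necessary and sufficient has remained open; we refer to Duren
\cite{Du2} for a survey of the subject.

The familiar geometric classes of function theory, such as Ahlfors
regular curves, chord-arc curves, quasidisks and John domains, are all
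preserved by bi-Lipschitz maps of the plane. Our purpose is to prove
that no condition of this kind can characterize Smirnov domains. We
also determine how far the two sufficient conditions quoted above can
be extended.

Denote the length of a set $E\subset\Gamma$ by $|E|$, and the open disk
with center $z$ and radius $r$ by $B(z,r)$. The harmonic measure of $G$
at $z_0$ has the form
\[
d\omega=k\,ds,\qquad k\circ\psi=\frac{1}{2\pi|\psi'|},\qquad
\log k\in L^1(\omega),
\]
where $ds$ is arclength. We use two geometric functions on $\Gamma$.
The \emph{maximal density} is
\begin{equation} \label{1.2}
D(\zeta):=\sup_{r>0}\frac{|\Gamma\cap B(\zeta,r)|}{r},
\end{equation}
so that $\Gamma$ is Ahlfors regular if and only if $D$ is bounded. The
\emph{winding} is defined for almost every $\zeta\in\Gamma$ by
\begin{equation} \label{1.3}
W(\zeta):=\lim_{z\to\zeta}\ \arg\frac{\zeta-z}{\zeta-z_0}.
\end{equation}
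Here $z$ tends to $\zeta$ along the inner normal, and the argument is
continuous in $G$ and vanishes at $z=z_0$. Our first result is a
criterion valid for all rectifiable Jordan curves.

\begin{theorem} \label{thm1.1}
Let $Z$ be any one of the functions $W$, $-W$ and $\log D$. If $G$ is a
Smirnov domain, then
\[
\lim_{t\to\infty} t\,\omega(\{Z>t\})=0.
\]
If $G$ is not a Smirnov domain, then
\[
\liminf_{t\to\infty} t\,\omega(\{Z>t\})>0.
\]
\end{theorem}

The part concerning $W$ is a direct application of Boole's identity for
conjugate functions of singular measures (cf. Hru\v{s}\v{c}\"ev and
Vinogradov \cite{HV}).

Theorem \ref{thm1.1} still involves harmonic measure, and we next show
that the sets where the winding is large react very strongly to a
change of the conformal structure. Let $f$ be a $C^1$-diffeomorphism
defined in a neighborhood of $\overline G$. We say that $f$ is
\emph{nowhere conformal on} $\Gamma$ if its differential is not a
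similarity (direct or indirect) at any point of $\Gamma$. The main
example is $f(z)=\alpha z+\beta\bar z$ with $\alpha\beta\ne0$ and
$|\alpha|\ne|\beta|$. Let $\tilde\omega(E)$ be the harmonic measure of
$f(E)$ in $f(G)$ at the point $f(z_0)$, and write
$d\tilde\omega=\tilde k\,ds$ on $\Gamma$.

\begin{theorem} \label{thm1.2}
Let $\Gamma$ be a rectifiable quasicircle, and let $f$ be nowhere
conformal on $\Gamma$. Then there exists $c>0$ such that
\begin{equation} \label{1.4}
\int_\Gamma e^{c|W|}\sqrt{k\tilde k}\,ds<\infty.
\end{equation}
\end{theorem}

Thus $\omega$ and $\tilde\omega$ are almost mutually singular on the
set where $|W|$ is large. The two theorems together lead to our main
result.

\begin{theorem} \label{thm1.3}
Let $\Gamma$ be a quasicircle, and suppose that $\psi'\in H^p$ for some
$p>1$. If $f$ is nowhere conformal on $\Gamma$, then $f(G)$ is a
Smirnov domain. In particular, there is a non-Smirnov domain whose
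image under every invertible real linear map other than a similarity is
a Smirnov domain.
\end{theorem}

The closest earlier result is due to Jones and Smirnov \cite{JS}. They
proved that the exterior of a non-Smirnov domain from \cite{DSS} or
\cite{Ka} is a Smirnov domain, so that the property depends on the side
of the curve. This leaves room for a one-sided metric characterization,
like that of John domains. Theorem \ref{thm1.3} removes that
possibility, since the Smirnov property is changed already by the map
$x+iy\mapsto(1+\eps)x+iy$ with arbitrarily small $\eps>0$. Hence no
condition that is insensitive to bounded distortion of distances can be
both necessary and sufficient. We do not exclude descriptions that use
the Euclidean structure exactly, as Theorem \ref{thm1.1} does through
$\omega$. Note also that Theorem \ref{thm1.3} fails for $p=1$, as one
sees by applying $f^{-1}$ to the domain $f(G)$.

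We can now list all smooth changes of variable that preserve the class.

\begin{theorem} \label{thm1.4}
Let $f$ be a $C^1$-diffeomorphism of a plane domain $\Omega$ onto a
plane domain. Then $f$ maps every Smirnov domain with closure in
$\Omega$ onto a Smirnov domain if and only if $f$ or $\bar f$ is
conformal.
\end{theorem}

The proof of Theorem \ref{thm1.2} rests on the following observation.
The direction of the tangent to $\Gamma$, suitably averaged, is a
martingale with respect to $\omega$, and the direction of the tangent
to $f(\Gamma)$ is a martingale with respect to $\tilde\omega$. Where the
curve is flat, one direction is a nonlinear function of the other, and
this separates the two measures each time the tangent makes a half
turn. Where the curve is not flat, they are separated by a reflection
argument. We use Makarov's representation of Bloch functions by dyadic
martingales \cite{Ma2}, and we measure separation by the Hellinger
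integral, as in Kakutani \cite{Kk}. The reflection argument is a simple
case of the theory of null quadrature domains (cf. Sakai \cite{Sa}).

\section{Sufficient conditions in terms of length}

Although harmonic measure cannot simply be replaced by length in
Theorem \ref{thm1.1}, this can be done in the sufficiency part, at the
cost of a faster decay. We use the convention $\log0=-\infty$.

\begin{theorem} \label{thm2.1}
Let $Z$ be any one of the functions $W$, $-W$ and $\log D$. If
\begin{equation} \label{2.1}
\int_1^\infty\frac{\log|\{\zeta\in\Gamma: Z(\zeta)>t\}|}{t^2}\,dt=-\infty,
\end{equation}
then $G$ is a Smirnov domain.
\end{theorem}

The classical conditions correspond to the case where $Z$ is bounded
above. Zinsmeister's theorem, for instance, requires $D\in L^\infty$,
while Theorem \ref{thm2.1} shows that
\[
\int_\Gamma D^\eps\,ds<\infty\quad\mbox{for some }\eps>0
\]
is enough. Condition \eqref{2.1} for $\log D$ is bi-Lipschitz
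invariant, so it gives the Smirnov property for all bi-Lipschitz images
of $G$ at once. No weaker restriction on the distribution of $W$ or of
$D$ will do.

\begin{theorem} \label{thm2.2}
Let $\lambda$ be a positive nondecreasing function on $[1,\infty)$ with
$\int_1^\infty\lambda(t)\,t^{-2}\,dt<\infty$. For each of the choices
$Z=\log D$ and $Z=|W|$, there exists a non-Smirnov domain, bounded by a
rectifiable quasicircle, such that
\begin{equation} \label{2.2}
|\{\zeta\in\Gamma: Z(\zeta)>t\}|\le e^{-\lambda(t)}
\end{equation}
for all sufficiently large $t$.
\end{theorem}

For example, the bound $\exp(-t/\log t)$ in \eqref{2.2} forces the
Smirnov property, and the bound $\exp(-t/\log^2t)$ does not.

\section{Proofs}

The letters $C$ and $c$ stand for positive constants that may change
from line to line. Two groups of standard facts will be needed.

First, if $u\in L^1(\T)$, then its conjugate function, its
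Hardy--Littlewood maximal function and the radial maximal function of
its Poisson integral exceed $t$ in modulus only on sets of measure
$o(1/t)$ as $t\to\infty$. This follows from the weak type inequalities
and the density of trigonometric polynomials in $L^1$.

Second, a conformal map of $\D$ onto a bounded quasidisk extends to a
$K$-quasiconformal homeomorphism of $\C$ for some $K$. Every such
homeomorphism $F$ of $\C$ satisfies
\begin{equation} \label{3.1}
|F(z)-F(z')|\le C(K,t)\,|F(z)-F(z'')|\quad\mbox{if } |z-z'|\le t|z-z''|.
\end{equation}
Those that fix $0$ and $1$ form a compact family with respect to
locally uniform convergence, and satisfy $|F(z)|\le C(K)(1+|z|)^K$. See
\cite[Chap. 3]{AIM} and \cite[Chap. 5]{Po}.

\medskip
{\bf Proof of Theorem \ref{thm1.1}.} We first relate $W$ to
$\arg\psi'$. Let $V(w,w')$ be the continuous branch of
\[
\arg\frac{\psi(w)-\psi(w')}{w-w'},\qquad (w,w')\in\overline\D\times\D,
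\]
for which $V(w,w)=\arg\psi'(w)$. At almost every $\xi\in\T$, the
derivative $\psi'$ has a finite nonzero angular limit, and the curve
$\psi(r\xi)$, $0\le r<1$, ends at $\psi(\xi)$ in the direction of the
normal. For such $\xi$, the difference quotient is continuous and
nonzero on $[0,\xi]\times[0,\xi]$, so that
$V(\xi,r\xi)\to\arg\psi'(\xi)$ as $r\to1$. The argument in \eqref{1.3}
equals $V(\xi,r\xi)-V(\xi,0)$ at $z=\psi(r\xi)$, and $V(\cdot,0)$ is
continuous on $\T$. Therefore
\begin{equation} \label{3.2}
|W(\psi(\xi))-\arg\psi'(\xi)|\le C\quad\mbox{for a.e. }\xi\in\T.
\end{equation}

Put
\[
H_\mu(w):=\int_\T\frac{\xi+w}{\xi-w}\,d\mu(\xi).
\]
By \eqref{1.1}, the function $\arg\psi'+\im H_\mu$ is, up to a
constant, the conjugate of an integrable function. If $\mu\ne0$, then
$(H_\mu-\|\mu\|)/(H_\mu+\|\mu\|)$ is an inner function vanishing at the
origin, and so its boundary values preserve $m$. It follows that
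\[
m(\{\pm\im H_\mu>t\})=\frac1\pi\arctan\frac{\|\mu\|}{t},\qquad t>0.
\]
Together with \eqref{3.2}, this gives
\[
\lim_{t\to\infty}t\,\omega(\{\pm W>t\})=\frac{\|\mu\|}{\pi}
\]
whether or not $\mu=0$. The theorem is proved for $Z=\pm W$.

We turn to $Z=\log D$, and suppose first that $\mu\ne0$. Set
$v:=\Poi[\mu]$. Fix $w_0\in\D$, and let $z=\psi(w_0)$ and
$d=\dist(z,\Gamma)$. Let $\chi$ be a M\"obius self-map of $\D$ with
$\chi(0)=w_0$, and let $\psi_1=\psi\circ\chi$. The function
\[
\psi_1'(w)\left(\frac{w}{\psi_1(w)-z}\right)^2 \exp H_\mu(\chi(w))
\]
belongs to $H^1$, because $\psi'\exp H_\mu$ does. We compare its value
at the origin with its norm, and use the Koebe estimate
$|\psi_1'(0)|\le4d$, to obtain
\begin{equation} \label{3.3}
e^{v(w_0)}\le\frac{4d}{2\pi}\int_\Gamma\frac{|d\zeta|}{|\zeta-z|^2}
=\frac{4d}{\pi}\int_d^\infty\frac{|\Gamma\cap B(z,r)|}{r^3}\,dr.
\end{equation}
If $\zeta\in\Gamma\cap B(z,2d)$ and $r\ge d$, then
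$|\Gamma\cap B(z,r)|\le3rD(\zeta)$. Thus \eqref{3.3} shows that
\[
D(\zeta)>\tfrac14\,e^{v(w_0)},\qquad\zeta\in\Gamma\cap B(z,2d).
\]
By Beurling's projection theorem \cite[Chap. III]{GM}, the harmonic
measure of $\Gamma\cap B(z,2d)$ at $z$ is at least an absolute constant
$c_0>0$. Hence the harmonic measure $u(w)$ of the set $\{D>e^t/4\}$ at
the point $\psi(w)$ satisfies $u\ge c_0$ on $\{v\ge t\}$. Consider the
function that equals $\max(0,c_0v/t-u)$ on $\{v<t\}$ and vanishes
elsewhere. It is continuous, subharmonic and bounded in $\D$. Its
radial limits are zero almost everywhere, since this is true of $v$. So
it vanishes identically. Evaluating at the origin, we find that
\[
\omega(\{\log D>t-\log4\})\ge\frac{c_0\|\mu\|}{t},\qquad t>\|\mu\|.
\]

Suppose now that $\mu=0$. By the $5r$-covering lemma, the set
$E=\{D>e^t\}$ is covered by disks $B_j$, centered on $\Gamma$, whose
radii have sum at most $5|\Gamma|e^{-t}$. For large $t$ these disks do
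not meet $\psi(\{|w|\le1/2\})$. If $\psi(\xi)\in E$, then the segment
$[\xi/2,\xi)$ therefore contains a point $w$ with
$\psi(w)\in\bigcup_j\partial B_j$. Those points $w$ of
$\psi^{-1}(\bigcup_j\partial B_j)$ at which $|\psi'(w)|\ge e^{-t/2}$
form a set of length $O(e^{-t/2})$, and the same bound holds for the
radial projection of this set onto $\T$. For any other $\xi$ with
$\psi(\xi)\in E$, we have by \eqref{1.1} that
\[
\sup_{0<r<1}\Poi\big[\log^-|\psi'|\,dm\big](r\xi)>t/2.
\]
Such points form a set of measure $o(1/t)$. Hence $\omega(E)=o(1/t)$.

\db

\medskip
{\bf Proof of Theorem \ref{thm1.2}.} Replacing $f$ by $\bar f$ if
necessary, we assume that $f$ preserves orientation. Since $f$ is
bi-Lipschitz on $\overline G$, the curve $f(\Gamma)$ is a rectifiable
quasicircle. Let $\tilde\psi$ map $\D$ conformally onto $f(G)$, with
$\tilde\psi(0)=f(z_0)$. Extend $\psi$ and $\tilde\psi$ to
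$K$-quasiconformal homeomorphisms of $\C$, and put
\[
\Psi(z):=\psi(e^{2\pi iz}),\qquad\tilde\Psi(z):=\tilde\psi(e^{2\pi iz}).
\]
There is an increasing homeomorphism $h$ of $\R$ such that
$h(x+1)=h(x)+1$ and
\begin{equation} \label{3.4}
\tilde\Psi(h(x))=f(\Psi(x)),\qquad x\in\R.
\end{equation}
It is absolutely continuous, because $\omega$ and $\tilde\omega$ are
both equivalent to arclength. Define the periodic measures
\[
dP:=dx,\qquad dQ:=h'\,dx,\qquad d\nu:=\sqrt{h'}\,dx.
\]
Their restrictions to $[0,1)$ are carried by $\Psi$ to $\omega$,
$\tilde\omega$ and $\sqrt{k\tilde k}\,ds$, respectively. With
$\kappa(E):=\sqrt{P(E)Q(E)}$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{3.5}
\nu(E)\le\kappa(E),\qquad\sum_i\kappa(E_i)\le\kappa(E)
\quad\mbox{for disjoint }E_i\subset E.
\end{equation}

\emph{Step 1. Two martingales.} Let $b=\log\Psi'$ and
$\tilde b=\log\tilde\Psi'$ in the upper half-plane $\Hp$. By the
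distortion theorem, $|b'(z)|\le C/\im z$ for $0<\im z\le1$. For an
interval $I$ of length $|I|\le1$, set
\[
b_I:=\lim_{y\to0+}\frac1{|I|}\int_Ib(x+iy)\,dx.
\]
Cauchy's theorem replaces the integral over $I$ by the integral over
the other three sides of the square with base $I$. On these sides, $b$
differs from its value at a top vertex by at most
$C(1+\log(|I|/\im z))$. Hence the limit exists, and
\begin{equation} \label{3.6}
\big|b_I-b(x+i|I|)\big|\le C,\qquad x\in I.
\end{equation}
The same representation and dominated convergence give the following
fact. Suppose that $r_j\to0$, that $b(x_j+r_jz)-\ell_j\to0$ locally
uniformly in $\Hp$ for some constants $\ell_j$, and that the intervals
$J_j$ converge to a bounded nondegenerate interval. Then
\begin{equation} \label{3.7}
b_{x_j+r_jJ_j}-\ell_j\to0.
\end{equation}
All of this applies to $\tilde b$ as well.

For a dyadic interval $I\subset[0,1)$ we put
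\[
X_I:=\im b_I,\qquad Y_I:=\im\tilde b_{h(I)}.
\]
Let $I_n(x)$ be the dyadic interval of generation $n$ (that is, of
length $2^{-n}$) containing $x$, and let $X_n(x)$ and $Y_n(x)$ be the
corresponding values. By additivity of the integral, $X_n$ is a
martingale with respect to $P$, and $Y_n$ is a martingale with respect
to $Q$. It follows from \eqref{3.2} and \eqref{3.6} that
\begin{equation} \label{3.8}
|X_{n+1}-X_n|\le C,\qquad
|W(\Psi(x))|\le\limsup_{n\to\infty}|X_n(x)|+C
\end{equation}
for a.e. $x\in[0,1)$.

\emph{Step 2. Choice of constants.} For $\zeta\in\Gamma$, let $A_\zeta$
be the differential of $f$ at $\zeta$, and let $\Theta_\zeta(x)$ be a
continuous branch of $\arg A_\zeta(e^{ix})$, $x\in\R$. These functions
are increasing, have a common Lipschitz constant $\Lambda\ge1$, and
satisfy $\Theta_\zeta(x+\pi)=\Theta_\zeta(x)+\pi$. As $A_\zeta$ is not a
similarity, it takes some right angle to an angle that is not right. By
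compactness of $\Gamma$, there is $\gamma>0$ with the following
property. For each $\zeta$ one can find $a\in\R$ such that
\begin{equation} \label{3.9}
q:=\frac{\Theta_\zeta(a)-\Theta_\zeta(a-\pi/2)}{\pi}\in(0,1)
\quad\mbox{satisfies}\quad|q-1/2|\ge\gamma.
\end{equation}
Since $\sqrt q+\sqrt{1-q}<\sqrt2$ for $q\ne1/2$, we can fix
$\eta\in(0,1/(\Lambda+3))$ and $\rho\in(0,1)$ so that, with
$\eta':=(\Lambda+1)\eta$,
\begin{equation} \label{3.10}
\sqrt{1/2+\eta'}\left(\sqrt{q+\eta'}+\sqrt{1-q+\eta'}\right)\le\rho
\end{equation}
for all $q\in[0,1]$ with $|q-1/2|\ge\gamma$.

Next, choose $n_1$ so large that the functions $\Theta_\zeta$,
$\zeta\in\Psi(\overline{I^0})$, differ from each other by at most
$\eta/2$ modulo $2\pi$, for every dyadic interval $I^0$ of generation
$n_1$. There are finitely many such intervals in $[0,1)$. In view of
\eqref{3.8}, it is enough to prove for each of them that
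\begin{equation} \label{3.11}
\nu\Big(\Big\{x\in I^0:\sup_{n\ge n_1}|X_n(x)|>t\Big\}\Big)\le Ce^{-ct},
\qquad t>0.
\end{equation}
We fix $I^0$, one of the functions $\Theta=\Theta_\zeta$ with
$\zeta\in\Psi(\overline{I^0})$, and the numbers $a$ and $q$ from
\eqref{3.9}. A dyadic interval $I\subset I^0$ is called \emph{regular}
if, for both of its halves $J$,
\begin{equation} \label{3.12}
|X_J-X_I|\le\eta,\qquad|Y_J-Y_I|\le\eta,\qquad
\dist\big(Y_I-\Theta(X_I),2\pi\Z\big)\le\eta.
\end{equation}
Let $N(x)$ be the number of irregular intervals containing $x\in I^0$.

\emph{Step 3. Irregular intervals.} We shall show that
\begin{equation} \label{3.13}
\nu(\{x\in I^0:N(x)>t\})\le Ce^{-ct},\qquad t>0.
\end{equation}
We use the well known device of two grids, namely the dyadic grid and
its translate by $1/3$. Their endpoints of generation $n\ge0$ are at
least $2^{-n}/3$ apart. Let $L\ge3$ be an integer, and let $I$ be a
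dyadic interval of generation $n\ge L$. The concentric interval of
length $2^{L-2}|I|$ is then contained in an interval of generation
$n-L$ from one of the grids. Choose one such interval and call it
$\hat I$. We say that an interval $J$ is \emph{$L$-balanced} if each of
its $4^L$ equal parts $J'$ satisfies
\[
\left|4^L\,\frac{Q(J')}{Q(J)}-1\right|\le\frac1L.
\]

We claim that there is $L\ge\max(3,n_1)$ such that every dyadic
interval $I\subset I^0$ of generation at least $L$, for which $\hat I$
is $L$-balanced, is regular. If this is false, then we have
$L_j\to\infty$ and irregular intervals $I_j=[x_j,x_j+r_j)$, with
$r_j\le2^{-L_j}$, such that $\hat I_j$ is $L_j$-balanced. Write
$h(I_j)=[\tilde x_j,\tilde x_j+\tilde r_j)$, and set
\[
h_j(x):=\frac{h(x_j+r_jx)-\tilde x_j}{\tilde r_j}.
\]
The parts of $\hat I_j$ have length $2^{-L_j}r_j$, and their
$Q$-measures agree up to a factor $1+O(1/L_j)$. Hence $h_j(x)\to x$ for
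every $x\in\R$. Now put
\[
\zeta_j:=\Psi(x_j),\qquad d_j:=\Psi(x_j+r_j)-\zeta_j,\qquad
\tilde d_j:=f(\zeta_j+d_j)-f(\zeta_j),
\]
and
\[
F_j(z):=\frac{\Psi(x_j+r_jz)-\zeta_j}{d_j},\qquad
\tilde F_j(z):=\frac{\tilde\Psi(\tilde x_j+\tilde r_jz)-f(\zeta_j)}{\tilde d_j}.
\]
The map $F_j$ is the composition of a $K$-quasiconformal homeomorphism
of $\C$ fixing $0$ and $1$ with the function
$(e^{2\pi ir_jz}-1)/(e^{2\pi ir_j}-1)$, which tends to $z$. The same is
true of $\tilde F_j$, with $\tilde r_j\to0$ in place of $r_j$. Passing
to a subsequence, we may assume that $F_j\to F$ and
$\tilde F_j\to\tilde F$ locally uniformly in $\C$. The limits are
$K$-quasiconformal homeomorphisms that fix $0$ and $1$ and are analytic
in $\Hp$. We may also assume that
$\zeta_j\to\zeta\in\Psi(\overline{I^0})$ and $d_j/|d_j|\to\tau$. By
\eqref{3.4},
\[
\tilde F_j(h_j(x))=\frac{f(\zeta_j+d_jF_j(x))-f(\zeta_j)}{f(\zeta_j+d_j)-f(\zeta_j)},
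\qquad x\in\R.
\]
In the limit we obtain
\begin{equation} \label{3.14}
\tilde F(x)=\frac{A_\zeta(\tau F(x))}{A_\zeta(\tau)}
=\alpha F(x)+\beta\,\overline{F(x)},\qquad x\in\R,
\end{equation}
where $\alpha+\beta=1$. Moreover, $\beta\ne0$ because $A_\zeta$ is not a
similarity.

Thus $S:=(\tilde F-\alpha F)/\beta$ is analytic in $\Hp$ and equals
$\overline F$ on $\R$. The formula $z\mapsto\overline{S(\bar z)}$
therefore continues $F|_{\Hp}$ analytically across $\R$ to an entire
function. This function has polynomial growth, so it is a polynomial,
say of degree $l$. If $l\ge2$, then the points $R>0$ and
$Re^{2\pi i/l}$ both lie in $\overline\Hp$, and
\[
|F(R)-F(Re^{2\pi i/l})|=O(R^{l-1}),\qquad|F(R)-F(0)|\ge cR^l
\]
for large $R$. This contradicts \eqref{3.1}. Hence $l=1$, and $F(z)=z$
in $\overline\Hp$. By \eqref{3.14} we also have $\tilde F(x)=x$ on $\R$,
and so $\tilde F(z)=z$ in $\overline\Hp$.

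It follows that $r_j\Psi'(x_j+r_jz)/d_j\to1$ and
$\tilde r_j\tilde\Psi'(\tilde x_j+\tilde r_jz)/\tilde d_j\to1$ locally
uniformly in $\Hp$. We apply \eqref{3.7} to $I_j$, to its halves, and to
their images under $h$, recalling that $h_j(1/2)\to1/2$. The first two
quantities in \eqref{3.12} then tend to zero for $I=I_j$, and
\[
e^{iX_{I_j}}\to\tau,\qquad
e^{iY_{I_j}}\to\lim_{j\to\infty}\frac{\tilde d_j}{|\tilde d_j|}
=\frac{A_\zeta(\tau)}{|A_\zeta(\tau)|}.
\]
So the third quantity in \eqref{3.12} is at most $\eta/2+o(1)$. Thus
$I_j$ is regular for large $j$, a contradiction that proves the claim.

Fix $L$ as in the claim. Let $U(x)$ be the number of intervals of
generations $n\ge0$, from both grids, that contain $x$ and are not
$L$-balanced. Then $N\le L+U$ on $I^0$. Equality in the Cauchy--Schwarz
inequality for the $4^L$ parts of an interval requires their
$Q$-measures to be equal. Hence there is $\rho_1=\rho_1(L)<1$ such that
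\begin{equation} \label{3.15}
\sum_{J'}\kappa(J')\le\rho_1\,\kappa(J)
\end{equation}
whenever $J$ is not $L$-balanced. Divide the intervals into $4L$
classes, according to the grid and to the generation modulo $2L$. In one
class and within one period, let $\mathcal U_j$ be the family of
unbalanced intervals that are strictly contained in exactly $j-1$
unbalanced intervals of the class. Its members are disjoint, and each
member of $\mathcal U_{j+1}$ lies in one of the $4^L$ parts of a member
of $\mathcal U_j$. By \eqref{3.5} and \eqref{3.15},
\[
\sum_{J\in\mathcal U_j}\nu(J)\le\sum_{J\in\mathcal U_j}\kappa(J)\le\rho_1^{j-1}.
\]
Therefore $\nu(\{x\in[0,1):U(x)\ge4Lj\})\le4L\rho_1^{j-1}$, and
\eqref{3.13} follows.

\emph{Step 4. Regular intervals.} We follow the sequence $I_n(x)$,
$n\ge n_1$, and single out successive blocks of indices, called
\emph{trials}. A trial begins at the first index $n$, not before the
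end of the preceding trial, for which $I_n(x)$ is regular and
$|X_n(x)-a_0|\le\eta$ for some $a_0\in a+\pi\Z$. It ends at the first
later index $n$ for which $|X_n(x)-a_0|\ge\pi/2$ or $I_n(x)$ is
irregular. Its outcome is $+$ if then $X_n\ge a_0+\pi/2$, it is $-$ if
$X_n\le a_0-\pi/2$, and it is $0$ otherwise. A trial may also never
end. Let $T(x)$ be the number of trials that end. At most $N(x)$ of them
have outcome $0$.

Throughout a trial we have $|X_n-a_0|\le\pi/2+\eta<\pi$. Outside the
trials, a step from a regular interval starts farther than $\eta$ from
$a+\pi\Z$, and so it cannot cross this lattice. A step from an irregular
interval is bounded by \eqref{3.8}. Considering the integer part of
$(X_n-a)/\pi$, we conclude that
\begin{equation} \label{3.16}
\sup_{n\ge n_1}|X_n|\le C(1+T+N)\quad\mbox{on }I^0.
\end{equation}

Consider a trial that begins at an interval $I$, and normalize $P$ and
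$Q$ to be probability measures on $I$. The $P$-martingale
$X_n-a_0+\pi/2+\eta$, stopped at the end of the trial, is nonnegative.
It starts at a value not exceeding $\pi/2+2\eta$, and it is at least
$\pi$ when the outcome is $+$. The outcome $-$ is treated symmetrically,
and we get
\begin{equation} \label{3.17}
P(+\,|\,I)\le\tfrac12+\eta',\qquad P(-\,|\,I)\le\tfrac12+\eta'.
\end{equation}
By \eqref{3.12}, the multiple of $2\pi$ nearest to $Y_n-\Theta(X_n)$
does not change from one regular interval to the next, since
$(\Lambda+3)\eta<1$. Denote it by $2\pi j_I$, and let
$Y_n':=Y_n-2\pi j_I-\Theta(a_0)$. Then $|Y_n'|\le\eta'$ at the beginning
of the trial, and
\[
\big|Y_n'-(\Theta(X_n)-\Theta(a_0))\big|\le(\Lambda+2)\eta
\]
up to and including its end. We also know that
\[
\Theta(a_0-\pi/2)-\Theta(a_0)=-\pi q,\qquad
\Theta(a_0+\pi/2)-\Theta(a_0)=\pi(1-q).
\]
Hence the stopped $Q$-martingale $Y_n'+\pi q+2\eta'$ is nonnegative,
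starts at a value not exceeding $\pi q+3\eta'$, and is at least $\pi$
when the outcome is $+$. Arguing in the same way with
$\pi(1-q)+2\eta'-Y_n'$, we obtain
\begin{equation} \label{3.18}
Q(+\,|\,I)\le q+\eta',\qquad Q(-\,|\,I)\le1-q+\eta'.
\end{equation}

For a word $s\in\{+,-,0\}^j$, let $E_s\subset I^0$ be the set where the
first $j$ trials end with these outcomes. Let $s_+$, $s_-$ and $s_0$
count the letters of each kind in $s$. Applying \eqref{3.17} and
\eqref{3.18} successively, we have
\[
P(E_s)\le(\tfrac12+\eta')^{s_++s_-},\qquad
Q(E_s)\le(q+\eta')^{s_+}(1-q+\eta')^{s_-}.
\]
Put $\eps=(1-\rho)/2$. It follows from \eqref{3.5} and \eqref{3.10}
that
\[
\sum_s\eps^{s_0}\,\nu(E_s)\le(\rho+\eps)^j.
\]
Since $s_0\le N$ on $E_s$, we find for any $\delta>0$ that
\[
\nu(\{T\ge j\})\le\nu(\{N>\delta j\})+\eps^{-\delta j}(\rho+\eps)^j.
\]
Choose $\delta$ so small that $\eps^{-\delta}(\rho+\eps)<1$. By
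\eqref{3.13}, the right-hand side is then at most $Ce^{-cj}$. This
estimate, \eqref{3.13} and \eqref{3.16} give \eqref{3.11}, and hence
\eqref{1.4} with a smaller constant $c$.

\db

\medskip
The next lemma allows us to pass from harmonic measure to other
measures on $\Gamma$.

\begin{lemma} \label{lem3.1}
Suppose that $G$ is not a Smirnov domain, and let $Z$ be $W$, $-W$ or
$\log D$. If $g>0$, and both $g$ and $\log g$ belong to $L^1(\omega)$,
then
\[
\int_1^\infty\log\left(\int_{\{Z>t\}}g\,d\omega\right)\frac{dt}{t^2}>-\infty.
\]
\end{lemma}

{\bf Proof.} By Theorem \ref{thm1.1}, there is $c>0$ such that
$\omega(\{Z>2^j\})\ge2c\,2^{-j}$ for all $j\ge1$. The measure $\omega$
has no atoms. Given $n$, we can therefore choose disjoint sets
$E_j\subset\{Z>2^j\}$ with $\omega(E_j)=c\,2^{-j}$, in the order
$j=n,n-1,\ldots,1$. Jensen's inequality on $E_j$ gives
\[
2^{-j}\log\int_{\{Z>2^j\}}g\,d\omega\ge
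2^{-j}\log(c\,2^{-j})+\frac1c\int_{E_j}\log g\,d\omega.
\]
The sum of the right-hand sides is bounded below independently of $n$.
By monotonicity, the left-hand side does not exceed the part of the
required integral over $[2^{j-1},2^j]$.

\db

\medskip
{\bf Proof of Theorem \ref{thm1.3}.} The inverse map $f^{-1}$ is nowhere
conformal on $f(\Gamma)$, so we may interchange the two domains. In the
notation of the proof of Theorem \ref{thm1.2}, we thus assume that
$\tilde\psi'\in H^p$, and show that $G$ is a Smirnov domain. As $f$ is
bi-Lipschitz on $\Gamma$,
\[
\int_\Gamma\tilde k^{1-p}\,ds\le C\int_\T|\tilde\psi'|^p\,dm<\infty.
\]
Let $\theta=(2p-2)/(2p-1)\in(0,1)$. H\"older's inequality and
\eqref{1.4} yield
\[
\int_{\{W>t\}}k^{\theta/2}\,ds\le
\left(\int_{\{W>t\}}\sqrt{k\tilde k}\,ds\right)^{\theta}
\left(\int_\Gamma\tilde k^{1-p}\,ds\right)^{1-\theta}\le Ce^{-c\theta t}.
\]
The function $g=k^{\theta/2-1}$ satisfies the hypotheses of Lemma
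\ref{lem3.1}, and the last estimate shows that the integral in that
lemma equals $-\infty$. Hence $G$ is a Smirnov domain.

For the second assertion, take a domain of Duren, Shapiro and Shields,
for which $\Gamma$ is a quasicircle and $\psi'$ is a nonconstant
singular inner function. Such a domain is also obtained in the proof of
Theorem \ref{thm2.2} below, by taking $g\equiv0$ there.

\db

\medskip
{\bf Proof of Theorem \ref{thm1.4}.} If $f$ is conformal and
$\overline G\subset\Omega$, then $(f\circ\psi)'$ differs from $\psi'$ by
a factor that is bounded above and below in modulus. The measure $\mu$
in \eqref{1.1} is therefore unchanged. Complex conjugation clearly
preserves the class as well.

Suppose that neither $f$ nor $\bar f$ is conformal. The Jacobian of $f$
has constant sign, so the differential of $f$ fails to be a similarity
at some point. Hence the differential of $f^{-1}$ is not a similarity
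anywhere in some disk $\Delta\subset f(\Omega)$. Let $G_0$ be a similar
copy of a domain of Duren, Shapiro and Shields, with
$\overline{G_0}\subset\Delta$. By Theorem \ref{thm1.3}, $f^{-1}(G_0)$ is
a Smirnov domain, while its image $G_0$ is not.

\db

\medskip
{\bf Proof of Theorem \ref{thm2.1}.} Apply Lemma \ref{lem3.1} with
$g=1/k$, for which $g\,d\omega=ds$.

\db

\medskip
{\bf Proof of Theorem \ref{thm2.2}.} We modify Kahane's construction
\cite{Ka}, using a stopping rule that depends on the running maximum, as
in Az\'ema and Yor \cite{AY}. Let $g$ be a nondecreasing integer valued
function on the positive integers such that
\begin{equation} \label{3.19}
0\le g(n)\le n/2,\qquad g(n+1)-g(n)\le1,\qquad\sum_{n=1}^\infty\frac{g(n)}{n^2}<\infty.
\end{equation}
Identify $\T$ with $\R/\Z$. We define functions $S_n$, constant on the
$4$-adic intervals of length $4^{-n}$, starting from $S_0=1$. Let
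$M_n=\max_{i\le n}S_i$. If $S_n>g(M_n)$ on an interval, then $S_{n+1}$
takes the values
\[
S_n-1,\qquad S_n+1,\qquad S_n+1,\qquad S_n-1
\]
on its four quarters, in this order. Otherwise $S_{n+1}=S_n$ there. We
always have $S_n\ge g(M_n)$. Thus $S_n$ is a nonnegative martingale with
$S_n\le n+1$, and it defines a probability measure $\sigma$ without
atoms, whose average densities on the $4$-adic intervals are the values
of $S_n$. Put $M=\sup_nS_n$.

The values of $S_n$ on adjacent intervals differ by at most $2$. This is
clear for the two intervals adjacent at $0$, where they are equal. Any
other two are descended from adjacent quarters of one interval, of some
generation $i\le n$. On these quarters, the values of $S_i$ differ by at
most $2$, and those of $M_i$ by at most $1$. Only end quarters are taken
afterwards, so that on each side
\[
S_n=\max\big(S_i-(n-i),\,g(M_i)\big),
\]
and the assertion follows from \eqref{3.19}. Now let $I$ be any arc with
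$4^{-n-1}<|I|\le4^{-n}$, and let $x\in\overline I$. Up to a countable
set, $I$ is a union of disjoint $4$-adic intervals, with at most six in
each generation $i\ge n$. On these, $S_i$ differs from $S_n(x)$ by at
most $4+i-n$. Summation gives
\begin{equation} \label{3.20}
\left|\frac{\sigma(I)}{|I|}-S_n(x)\right|\le C,
\end{equation}
with an absolute constant $C$. In particular,
$|\sigma(I)-\sigma(I')|\le C|I|$ for adjacent arcs of equal length. By
Zygmund's theorem (see \cite{DSS} and \cite[Sect. 10.4]{Du1}), this
implies that $(1-|w|^2)|H_\sigma'(w)|$ is bounded by an absolute
constant. We fix an absolute constant $\eps\in(0,1/4]$ such that
\begin{equation} \label{3.21}
\eps\,(1-|w|^2)|H_\sigma'(w)|\le1/4,\qquad w\in\D.
\end{equation}
The radial maximal function of a Poisson integral is dominated by the
Hardy--Littlewood maximal function, so \eqref{3.20} also gives
\begin{equation} \label{3.22}
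\re H_\sigma(re^{2\pi ix})\le M(x)+C,\qquad0\le r<1.
\end{equation}

The martingale $S_n$ is a simple random walk until it stops. It
converges almost everywhere, so it stops almost everywhere, and the
density of the absolutely continuous part of $\sigma$ is $g(M)$. Having
reached the level $i$ for the first time, the walk reaches $i+1$ with
probability $(i-g(i))/(i+1-g(i))$. Hence
\[
n\,m(\{M\ge n\})=\prod_{i=1}^{n-1}\left(1-\frac{g(i)}{i\,(i+1-g(i))}\right),
\]
which has a positive limit by \eqref{3.19}. If $\sigma$ were absolutely
continuous, the limit would be zero. So $\sigma$ has a nontrivial
singular part. For $g\equiv0$, it is purely singular.

We now bring in the function $\lambda$. Let
\[
c_j:=\frac2\eps\big(\lambda(2^{j+1})+2\big).
\]
Then $\sum c_j2^{-j}<\infty$, and we choose $j_0\ge1$ with
$\sum_{j\ge j_0}c_j2^{-j}\le1/4$. In both examples we shall have
$|\psi'|\le1$ and $(1-|w|^2)|\psi''/\psi'|\le1/2$ in $\D$. By Becker's
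theorem \cite{Be}, the second inequality implies that $\psi$ is
univalent and maps $\D$ onto a quasidisk. The first implies that its
boundary is rectifiable. It will then suffice to check, for large $t$
and $2^j\le t<2^{j+1}$, that
\begin{equation} \label{3.23}
|\psi'|\le e^{-\eps c_j/2}\quad\mbox{a.e. on }\{\xi\in\T:Z(\psi(\xi))>t\}.
\end{equation}
Indeed, this gives $|\{Z>t\}|\le2\pi e^{-\lambda(t)-2}\le e^{-\lambda(t)}$.

For $Z=\log D$, let $g(n)$ be the integer part of $g_0(n)$, where
\[
g_0(x):=\sum_{j\ge j_0}c_j\min\big(1,\max(0,2^{1-j}x-1)\big).
\]
The function $g_0$ is nondecreasing, vanishes at $0$, has Lipschitz
constant at most $1/2$, and satisfies
$\int_0^\infty g_0(x)x^{-2}dx\le1/2$. So \eqref{3.19} holds, and
$g(n)\ge c_j/2$ for $n\ge2^j$, $j\ge j_0$. Define $\psi$ by
\[
\psi'=\exp(-\eps H_\sigma).
\]
Its image is not a Smirnov domain, since $\sigma$ has a singular part,
and $|\psi'|=e^{-\eps g(M)}$ a.e. on $\T$. Let $\xi=e^{2\pi ix}$ and
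$B=B(\psi(\xi),r)$, and put
\[
\delta:=\sup\{|\xi'-\xi|:\xi'\in\T,\ \psi(\xi')\in B\}.
\]
Then $|\Gamma\cap B|\le\pi\delta$, as $|\psi'|\le1$. For
$w=(1-\delta/4)\xi$, we obtain from \eqref{3.1}, the Koebe theorem and
\eqref{3.22} that
\[
Cr\ge|\psi(w)-\psi(\xi)|\ge\tfrac14(1-|w|^2)|\psi'(w)|\ge c\,\delta\,e^{-\eps M(x)}.
\]
Therefore $\log D(\psi(\xi))\le\eps M(x)+C$. For large $t$, the
inequality $\log D>t$ thus implies $M>t$, and \eqref{3.23} follows.

For $Z=|W|$, let $\sigma$ be the singular measure corresponding to
$g\equiv0$. Define
\[
\Phi(s):=s+\sum_{j\ge j_0}\frac{c_j\,s}{s+2^j},\qquad\re s\ge0.
\]
Every term has nonnegative real part, and $|\Phi'(s)|\le2$,
$|\Phi(s)|\le2|s|$. Moreover, $\re\Phi(iy)\ge c_j/2$ for real $y$ with
$|y|\ge2^j$, $j\ge j_0$. We set
\[
\psi'=\exp(-\eps\,\Phi\circ H_\sigma).
\]
The required bound for $\psi''/\psi'$ follows from \eqref{3.21}. Since
$|\psi'|\le\exp(-\eps\Poi[\sigma])$, we have $\mu\ge\eps\sigma$, and the
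image is not a Smirnov domain. Finally, $H_\sigma$ is purely imaginary
a.e. on $\T$, and $|W\circ\psi|\le|H_\sigma|/2+C$ by \eqref{3.2}. For
large $t$, the inequality $|W|>t$ thus implies $|H_\sigma|>t$, which
again gives \eqref{3.23}.

\db

\end{document}
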